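# Fréchet Means under Limited Independence: A Sharp Dimension Threshold in Hadamard Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Hilbert spaces and Hadamard manifolds, pairwise independence gives the empirical mean the risk bound $\sigma^2/n$. We determine how much independence Fréchet means require in general Hadamard spaces. For $k$-wise independent observations, the worst-case mean squared error of the empirical Fréchet mean is exactly $\sigma^2/k$, whatever the sample size $n\ge k$. In spaces of dimension $D$, uniformly consistent estimation is possible if and only if $k\ge D+1$. Below this threshold, the risk of every estimator stays bounded away from zero. At the threshold, the empirical Fréchet mean converges at a polynomial rate under second moments alone. For bounded observations, $(9D+6)$-wise independence restores the rate $1/n$. The upper bounds need no entropy condition, local compactness, or lower curvature bound.

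## 1. Introduction

The classical variance formula uses very little independence. If $X_1,\dots,X_n$ are pairwise independent copies of a Hilbert-space valued variable with mean $m$ and variance $\sigma^2$, then
$$
\mathbf E\Big\|\frac1n\sum_{i=1}^nX_i-m\Big\|^2=\frac{\sigma^2}{n}. \tag{1}
$$

Now let $Y_1,\dots,Y_n$ have a common law $\mu$ on a Hadamard space $(\mathcal Q,d)$. The population mean, the empirical mean, and the variance are
$$
m=\operatorname*{arg\,min}_{q\in\mathcal Q}\mathbf E\,d(Y_1,q)^2,\qquad
\hat m_n=\operatorname*{arg\,min}_{q\in\mathcal Q}\sum_{i=1}^n d(Y_i,q)^2,\qquad
\sigma^2=\mathbf E\,d(Y_1,m)^2 .
$$
Two parts of the linear theory carry over. Under mutual independence, $\mathbf E\,d(\hat m_n,m)^2\le\sigma^2/n$ [BBS26, Theorem 5.1]. Under pairwise independence, $\hat m_n\to m$ almost surely, by Etemadi's law of large numbers [Ete81] and the Wasserstein continuity of the mean [Stu03].

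These facts leave open whether pairwise independence yields any rate and, if not, which order of independence does. We answer both questions.

### 1.1. A compression principle

In a space of dimension $D$, the estimator $\hat m_n$ is a weighted Fréchet mean of $m$ and at most $D$ observations (Proposition 3.1). If we condition on these observations, $k$-wise independence leaves the others $(k-D)$-wise independent. A variance calculation then appears to require $k\ge D+2$.

One order can be saved. A fraction of the $D$-subsets of the sample that does not shrink with $n$ describes $\hat m_n$ approximately. Hence two such subsets often differ in a single observation. Together they contain $D+1$ observations, which are independent. This lets us replace one member of the description by a fresh draw from $\mu$. Only $D-1$ observations then have to be conditioned on, and the remaining ones are pairwise independent.

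### 1.2. Results

Throughout, the observations are $k$-wise independent and $n\ge k$.

*Arbitrary dimension.* Theorem 4.2 gives
$$
\mathbf E\,d(\hat m_n,m)^2\le\frac{\sigma^2}{k}.
$$
The factor $1/k$ is optimal for every $k$ and $n$ (Corollary 4.4).

*Below the threshold.* For each $D$, Theorem 4.3 provides a space of dimension $D$ in which, for $k\le D$ and data in a unit ball, the worst-case risk of $\hat m_n$ is at least
$$
\frac{D+1-k}{kD}.
$$
Every estimator has worst-case risk at least a quarter of this value. In particular, pairwise independence gives no uniform rate, already in dimension two.

*At the threshold.* If $\dim\mathcal Q\le D$ and $k\ge D+1$, Theorem 5.2 gives
$$
\mathbf E\,d(\hat m_n,m)^2\le c_D\,\sigma^2\,n^{-1/(20D+8)}.
$$

*The parametric rate.* If $\dim\mathcal Q\le D$, $k\ge 9D+6$, and $d(Y_1,m)\le\rho$, Theorem 6.2 gives
$$
\mathbf E\,d(\hat m_n,m)^2\le c_D\,\frac{\rho^2}{n}.
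$$
Thus the order needed for the parametric rate is linear in the dimension. We do not determine it exactly, and we do not claim that the exponent at the threshold is optimal.

### 1.3. Related work

For independent data, Sturm [Stu03] proved the bound $\sigma^2/n$ for inductive means. Le Gouic, Paris, Rigollet, and Stromme [LPRS23] proved it for empirical means under a lower curvature bound and on Hadamard manifolds. General Hadamard spaces were treated in [Esc24, BS25], and the optimal constant is due to Boukhateb, Brunel, and Stromme [BBS26]. Their bound is the case $k=n$ of Theorem 4.2.

Replacing one observation by an independent draw is the basic step of stability arguments [BE02, Esc24, BS25]. Rico and Schötz [RS26] extend it to dependent samples through couplings of the full joint law. They also exhibit two samples of size three with equal pair laws and different risks, which is the closest earlier result we know to Theorem 4.3. We apply the replacement to a compressed description of the estimator, using only marginals of order $D+1$.

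Our lower bound combines Joffe's construction of $k$-wise independent variables [Jof74] with cones over buildings. That singular cones can violate Hilbert-space inequalities is known from nonlinear spectral gaps [IN05, Kon12].

The upper bounds use the relation between weighted means and dimension [Kle99], Helly's theorem [Iva14], sample compression [FW95], and Maurey's sampling argument [Pis81]. Section 6 also uses the idea that nonnegative convexity defects with small mean have small variance, which appears in Euclidean form in [CLY24].

### 1.4. Outline

Section 2 collects definitions and cited facts, and Section 3 proves the compression property. Section 4 contains the dimension-free bound and the lower bounds. Section 5 treats the threshold, and Section 6 the parametric rate. Three auxiliary proofs are deferred to the appendix.

## 2. Setting and notation

The symbol $c_D$ denotes a finite constant that depends only on the integer $D\ge1$ and may vary between occurrences. We write $\mu g=\int g\,d\mu$.

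*Spaces and means.* The space $\mathcal Q$ is a separable Hadamard space, that is, a complete separable CAT(0) space. Each law $\nu$ with finite second moment has a unique Fréchet mean $m(\nu)$. We use the following facts [Stu03, Propositions 2.3 and 4.4, Theorem 6.3].

- **(SC) Strong convexity.** Along a geodesic $(q_s)_{s\in[0,1]}$,
$$d(y,q_s)^2\le(1-s)\,d(y,q_0)^2+s\,d(y,q_1)^2-s(1-s)\,d(q_0,q_1)^2 .$$
- **(VI) Variance inequality.** For all $q$, $\int\big(d(y,q)^2-d(y,m(\nu))^2\big)\,d\nu(y)\ge d(q,m(\nu))^2$.
- **(CP) Contraction.** With $W_1$ the $1$-Wasserstein distance, $d(m(\nu),m(\nu'))\le W_1(\nu,\nu')$.

By (CP), a closed ball that supports $\nu$ contains $m(\nu)$. A *weighted mean* of finitely many points is the mean of a probability measure on them. Zero weights are allowed.

*Dimension.* We let $\dim\mathcal Q$ be the supremum of the covering dimensions of the compact subsets of $\mathcal Q$. This equals the geometric dimension of [Kle99]. It enters the upper bounds only through the following theorem [Iva14].

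- **(H) Helly property.** Let $\dim\mathcal Q\le D$. If every subfamily of at most $D+1$ members of a finite family of convex sets has a common point, then so does the whole family.

*Samples.* For $1\le k\le n$, a *$k$-wise independent sample from $\mu$* is a tuple $(Y_1,\dots,Y_n)$ in which any $k$ coordinates have law $\mu^{\otimes k}$. We always assume that $\mu$ has a finite second moment. With $\hat\mu_n$ the empirical measure, set
$$
f_q(y)=d(y,m)^2-d(y,q)^2,\qquad \Delta(q)=-\mu f_q,\qquad Z(g)=\hat\mu_ng-\mu g .
$$
The map $q\mapsto f_q(y)$ is concave. Applying (VI) to $\mu$ and to $\hat\mu_n$ gives
$$
\Delta(q)\ge d(q,m)^2,\qquad \hat\mu_nf_{\hat m_n}\ge d(\hat m_n,m)^2,\qquad Z(f_{\hat m_n})\ge\Delta(\hat m_n). \tag{2}
$$
Let $B$ be the closed unit ball about $m$. For $y,q,q'\in B$,
$$
|f_q(y)|\le3\,d(q,m),\qquad |f_q(y)-f_{q'}(y)|\le4\,d(q,q'). \tag{3}
$$

## 3. Compression of weighted means

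In this section, $\dim\mathcal Q\le D$. Let $K(y_1,\dots,y_N)$ be the set of weighted means of $m,y_1,\dots,y_N$. The next result is a Carathéodory theorem with one prescribed vertex.

**Proposition 3.1 (Compression).** *If $N\ge D$ and $q\in K(y_1,\dots,y_N)$, then $q\in K((y_i)_{i\in I})$ for some set $I$ of $D$ indices.*

*Proof.* We first show that $q$ is a weighted mean of points $x_0,\dots,x_l$ whenever no point is strictly closer than $q$ to all of them. Consider
$$
O=\big\{a\in\mathbb R^{l+1}:\ \text{for some } z,\ a_i>d(z,x_i)^2-d(q,x_i)^2\text{ for all } i\big\}.
$$
This nonempty open set is convex by (SC), is stable under adding nonnegative vectors, and does not contain $0$. Separation yields a probability vector $w$ with $w\cdot a\ge0$ on $O$. Hence $q$ minimizes $\sum_iw_i\,d(\cdot,x_i)^2$.

It now suffices to show that one point can be dropped when $N\ge D+1$. Suppose that none can. Then for each $j$ there is a point $z_j$ strictly closer than $q$ to $m$ and to all $y_i$ with $i\ne j$.

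For $i\ge1$, let $C_i$ be the closed ball about $y_i$ of radius $d(y_i,q)$. Let $C_0$ be the closed ball about $m$ of radius $\max_jd(m,z_j)<d(m,q)$. All balls except $C_0$ contain $q$. For $j\ge1$, all balls except possibly $C_j$ contain $z_j$. Thus any $N$ of the balls intersect, and (H) gives a point $z$ in all of them.

This point differs from $q$ and is at least as close as $q$ to each of $m,y_1,\dots,y_N$. That contradicts the uniqueness of the weighted mean $q$. ∎

**Lemma 3.2 (Finite lists).** *For $\eta\in(0,1]$, there are $M\le c_D\eta^{-D}$ continuous maps $B^D\to B$ with the following property. If $L_\eta(\mathbf y)$ is the list of their values at $\mathbf y\in B^D$, then every point of $K(\mathbf y)$ is within $\eta$ of an entry of $L_\eta(\mathbf y)$.*

*Proof.* Take all weighted means in which the weights of $y_1,\dots,y_D$ are multiples of $\eta/D$. There are at most $(1+D/\eta)^D$ choices, and each is continuous in $\mathbf y$ by (CP). Rounding arbitrary weights down and giving the remainder to $m$ moves mass at most $\eta$ over distance at most $1$. Apply (CP). ∎

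## 4. The dimension-free bound and its sharpness

### 4.1. The upper bound

**Lemma 4.1** (Proof in Appendix A.1). *If $Y_1,\dots,Y_k$ are independent with law $\mu$, then*
$$
\mathbf E\sup_{q\in\mathcal Q}\sum_{i=1}^kf_q(Y_i)\le\sigma^2 .
$$

**Theorem 4.2 (Dimension-free bound).** *Every $k$-wise independent sample satisfies $\mathbf E\,d(\hat m_n,m)^2\le\sigma^2/k$.*

*Proof.* By (2) and averaging over the $k$-subsets $S$ of $\{1,\dots,n\}$,
$$
d(\hat m_n,m)^2\le\hat\mu_nf_{\hat m_n}\le\binom nk^{-1}\sum_S\frac1k\sup_q\sum_{i\in S}f_q(Y_i).
$$
Apply Lemma 4.1 to each $S$. ∎

### 4.2. Sharpness in cones over buildings

**Theorem 4.3 (Lower bound).** *For each $D\ge1$, there is a separable Hadamard space of dimension $D$ with a point $o$ such that, for all $1\le k\le D$ and $n\ge k$,*
$$
\sup\mathbf E\,d(\hat m_n,m)^2\ge\frac{D+1-k}{kD},\qquad
\inf_T\sup\mathbf E\,d(T,m)^2\ge\frac{D+1-k}{4kD}.
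$$
*The suprema run over all $k$-wise independent samples of size $n$ from laws on the closed unit ball about $o$. The infimum runs over all estimators $T=T(Y_1,\dots,Y_n)$.*

*Proof.* **The space.** For a prime $p$, let $H=\mathbb F_p^{D+1}$. The flags of nonzero proper subspaces of $H$ form a finite spherical building of dimension $D-1$. Its Euclidean cone $\mathcal Q_p$ is a Hadamard space of dimension $D$ [BH99, Theorems II.10A.4 and II.3.14].

Glue the cones for all primes at their apex $o$. The result is a separable Hadamard space, and it has dimension $D$ by the countable sum theorem. Each $\mathcal Q_p$ is closed and convex in it, so means of laws on $\mathcal Q_p$ can be computed in $\mathcal Q_p$.

For a nonzero proper subspace $W$, let $z_W$ be the point at distance $1$ from $o$ in the direction of the vertex $W$. Each basis of $H$ determines a flat isometric to $\{x\in\mathbb R^{D+1}:\sum_i x_i=0\}$. In this flat, the span of the basis vectors indexed by $S$ has direction $\mathbf 1_S-\frac{|S|}{D+1}\mathbf 1$. So if $\dim W=k$ and $\ell\subseteq W$ is a line, the angle at $o$ between $z_\ell$ and $z_W$ has cosine
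$$
\gamma=\sqrt{\frac{D+1-k}{kD}} .
$$
Define $\iota:H\to\mathcal Q_p$ by $\iota(0)=o$ and $\iota(v)=z_{\operatorname{span}v}$ for $v\neq0$.

**Means on a subspace.** Let $\nu$ be a law on a subspace $W$ of dimension $k$. Put $a=\nu(W\setminus\{0\})$ and $F(q)=\int d(\iota(v),q)^2d\nu(v)$. For $t\ge0$,
$$
F(o)-F(tz_W)=2ta\gamma-t^2 .
$$
Along any unit-speed ray from $o$, the cone metric gives $F(o)-F$ the form $2tb-t^2$ for some $b$. Optimizing along a ray through the minimizer shows that $F(o)-\min F=d(o,m(\iota_*\nu))^2$. Therefore
$$
d(o,m(\iota_*\nu))\ge a\gamma. \tag{4}
$$

**The samples.** Take $p\ge\max\{n,3\}$ and distinct $x_1,\dots,x_n\in\mathbb F_p$. For a subspace $G\subseteq H$, let $V_0,\dots,V_{k-1}$ be independent and uniform on $G$, and set
$$
Y_i=\iota\big(V_0+x_iV_1+\dots+x_i^{k-1}V_{k-1}\big).
$$
Vandermonde matrices are invertible, so this is a $k$-wise independent sample from the image $\mu_G$ of the uniform law on $G$. Denote its joint law by $\mathbf P_G$.

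The group $\mathrm{GL}(H)$ acts isometrically on $\mathcal Q_p$ and preserves $\mu_H$. It preserves no nonzero proper subspace, so its only fixed point is $o$. Hence $m(\mu_H)=o$.

Under $\mathbf P_H$, all sampled vectors lie in some subspace of dimension $k$. The expected fraction of nonzero ones is $1-p^{-D-1}$. By (4) and Jensen's inequality,
$$
\mathbf E_H\,d(\hat m_n,o)^2\ge(1-p^{-D-1})^2\gamma^2 .
$$
Letting $p\to\infty$ proves the first claim.

**Arbitrary estimators.** For $\dim W=k$, (4) gives $d(o,m(\mu_W))\ge(1-p^{-k})\gamma$. Let $\mathbf P_W'$ be the law of the sample when $(V_j)$ is a uniform ordered basis of $W$.

Under both $\mathbf P_H$ and $\mathbf P_W$, the $V_j$ are linearly independent with probability at least $\lambda=1-1/(p-1)$. Writing $\operatorname{avg}_W$ for the average over subspaces of dimension $k$, we obtain $\mathbf P_W\ge\lambda\mathbf P'_W$ and $\mathbf P_H\ge\lambda\operatorname{avg}_W\mathbf P'_W$. Thus
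$$
\begin{aligned}
\mathbf E_H\,d(T,o)^2+\operatorname{avg}_W\mathbf E_W\,d(T,m(\mu_W))^2
&\ge\lambda\operatorname{avg}_W\mathbf E'_W\big[d(T,o)^2+d(T,m(\mu_W))^2\big]\\
&\ge\tfrac12\lambda(1-p^{-k})^2\gamma^2 .
\end{aligned}
$$
One of the risks on the left is at least half of the last expression. Let $p\to\infty$. ∎

**Corollary 4.4.** *For all $1\le k\le n$, the supremum of $\mathbf E\,d(\hat m_n,m)^2/\sigma^2$ over all separable Hadamard spaces and all $k$-wise independent samples of size $n$ with $\sigma>0$ equals $1/k$.*

*Proof.* The laws in Theorem 4.3 have $\sigma\le1$. Let $D\to\infty$ and compare with Theorem 4.2. ∎

For $D=k=2$, the samples above have the same pair laws as independent samples. Their risks nevertheless have limit inferior at least $1/4$ as $p\to\infty$, while independent samples have risk at most $1/n$. So no vanishing risk bound for all Hadamard spaces can be expressed through $\sigma$, $n$, and pairwise dependence coefficients alone.

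**Remark 4.5 (Manifolds).** The singularity at $o$ is essential. On a Hadamard manifold, $\log_m$ is $1$-Lipschitz, preserves distances to $m$, and satisfies $\mathbf E\log_mY_1=0$. Therefore $f_q(y)\le2\langle\log_my,\log_mq\rangle-\|\log_mq\|^2$, and (2) gives
$$
d(\hat m_n,m)\le\Big\|\frac1n\sum_i\log_mY_i\Big\| .
$$
By (1), pairwise independence suffices for the bound $\sigma^2/n$. This is the tangent-space argument of [LPRS23].

## 5. Independence of order $D+1$

### 5.1. Bounded observations

**Proposition 5.1.** *Let $\dim\mathcal Q\le D$, let the sample be $(D+1)$-wise independent, and assume $\mu(B)=1$. Then, for $\varepsilon\in(0,1]$,*
$$
\mathbf P\big(d(\hat m_n,m)>\varepsilon\big)\le c_D\,n^{-1/2}\varepsilon^{-10D-2}.
$$
*In particular, $\mathbf E\,d(\hat m_n,m)^2\le c_D\,n^{-1/(10D+4)}$.*

*Proof.* Let $\mathcal E=\{d(\hat m_n,m)>\varepsilon\}$ and $\eta=\varepsilon^2/96$. Let $L=L_\eta$ be the list of Lemma 3.2, of length $M\le c_D\varepsilon^{-2D}$.

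**Step 1: many subsets describe the estimator.** Condition on the sample. Draw $N=\max\{D,\lceil2\eta^{-2}\rceil\}$ independent points from $\hat\mu_n$, and let $m^*$ be their mean. The variance of $\hat\mu_n$ is at most $1$. By Theorem 4.2 and Markov's inequality, $d(m^*,\hat m_n)\le\eta$ with conditional probability at least $1/2$.

By Proposition 3.1, $m^*$ belongs to the set $K$ of some $D$ of the $N$ draws. A union bound over these subsets shows that independent uniform indices $I_1,\dots,I_D\in\{1,\dots,n\}$ satisfy
$$
\mathbf P\Big(d\big(\hat m_n,L(Y_{I_1},\dots,Y_{I_D})\big)\le2\eta\ \Big|\ Y_1,\dots,Y_n\Big)\ge\beta:=\frac1{2N^D}. \tag{5}
$$

**Step 2: replacing one observation.** Let $I_1,\dots,I_{D-1},I,J$ be independent uniform indices, independent of the sample. Put $U=(Y_{I_1},\dots,Y_{I_{D-1}})$, which is empty if $D=1$. Let $\mathcal G$ be the event that both $L(U,Y_I)$ and $L(U,Y_J)$ come within $2\eta$ of $\hat m_n$.

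Given the sample and $I_1,\dots,I_{D-1}$, these two conditions are independent and equally likely. By (5) and Jensen's inequality,
$$
\mathbf P(\mathcal E\cap\mathcal G)\ge\beta^2\,\mathbf P(\mathcal E).
$$

Define the random variable
$$
\tau=\mu\{y:\ d(\hat m_n,L(U,y))\le6\eta\},
$$
and fix $\theta>0$. On $\mathcal G\cap\{\tau<\theta\}$, take an entry $w$ of $L(U,Y_I)$ within $2\eta$ of $\hat m_n$. The triangle inequality gives
$$
\mu\{y:\ d(w,L(U,y))\le4\eta\}<\theta
\qquad\text{and}\qquad d(w,L(U,Y_J))\le4\eta. \tag{6}
$$

The $D+1$ indices are distinct except with probability at most $(D+1)^2/n$. Given distinct indices, $Y_J$ has law $\mu$ and is independent of $(U,Y_I)$. Each of the $M$ entries of $L(U,Y_I)$ then satisfies (6) with probability at most $\theta$. Using Markov's inequality on $\mathcal E\cap\{\tau\ge\theta\}$, we conclude that
$$
\beta^2\,\mathbf P(\mathcal E)\le\frac{(D+1)^2}n+M\theta+\frac{\mathbf E[\tau\mathbf 1_{\mathcal E}]}\theta. \tag{7}
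$$

**Step 3: a variance calculation.** Let $Y'\sim\mu$ be independent of the sample and the indices. Then $\mathbf E[\tau\mathbf 1_{\mathcal E}]$ is the probability that $\mathcal E$ occurs and some entry $q$ of $L(U,Y')$ lies within $6\eta$ of $\hat m_n$. By (2) and (3), such an entry satisfies
$$
Z(f_q)\ge Z(f_{\hat m_n})-48\eta\ge\varepsilon^2/2 .
$$

Fix a position in the list, and condition on $I_1,\dots,I_{D-1}$, $U$, and $Y'$. The entry $q$ is then fixed. The observations whose indices are not among $I_1,\dots,I_{D-1}$ are conditionally pairwise independent with law $\mu$. Each of the at most $D-1$ other observations contributes at most $6/n$ to $|Z(f_q)|$. Hence
$$
\mathbf E\,Z(f_q)^2\le\frac9n+\frac{36D^2}{n^2}.
$$
Markov's inequality and a union bound over the list give $\mathbf E[\tau\mathbf 1_{\mathcal E}]\le c_DM/(n\varepsilon^4)$.

Insert this into (7) with $\theta=\varepsilon^{-2}n^{-1/2}$. Since $\beta^{-2}\le c_D\varepsilon^{-8D}$,
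$$
\mathbf P(\mathcal E)\le c_D\,\beta^{-2}M\varepsilon^{-2}n^{-1/2}\le c_D\,n^{-1/2}\varepsilon^{-10D-2}.
$$
Finally, $\hat m_n\in B$, so the risk is at most $\varepsilon^2+\mathbf P(\mathcal E)$. Take $\varepsilon=n^{-1/(20D+8)}$. ∎

### 5.2. Finite second moments

**Theorem 5.2 (Convergence at the threshold).** *If $\dim\mathcal Q\le D$, every $(D+1)$-wise independent sample satisfies*
$$
\mathbf E\,d(\hat m_n,m)^2\le c_D\,\sigma^2\,n^{-1/(20D+8)} .
$$

*Proof.* The case $\sigma=0$ is trivial, so rescale to $\sigma=1$. For $\rho>0$, replace every observation farther than $\rho$ from $m$ by $m$. This preserves $(D+1)$-wise independence. Let $\tilde m$ and $\tilde m_n$ be the new population and empirical means. The new observations lie within $2\rho$ of $\tilde m$, so Proposition 5.1 gives
$$
\mathbf E\,d(\tilde m_n,\tilde m)^2\le c_D\,\rho^2n^{-1/(10D+4)} .
$$

The variables $\xi_i=d(Y_i,m)\mathbf 1\{d(Y_i,m)>\rho\}$ are pairwise independent, with $\mathbf E\xi_i\le1/\rho$ and $\mathbf E\xi_i^2\le1$. By (CP),
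$$
d(\tilde m,m)\le\frac1\rho,\qquad
\mathbf E\,d(\hat m_n,\tilde m_n)^2\le\mathbf E\Big(\frac1n\sum_i\xi_i\Big)^2\le\frac1{\rho^2}+\frac1n .
$$
Combine the three estimates with $\rho^2=n^{1/(20D+8)}$. ∎

Together, Theorems 4.3 and 5.2 identify the threshold. For fixed $k$ and $D$, the worst-case minimax risk over $D$-dimensional Hadamard spaces and laws with $\sigma\le1$ tends to zero if and only if $k\ge D+1$.

## 6. The parametric rate

### 6.1. Approximate linearity

Compression alone loses a power of $n$ in the union bound. To remove this loss, we show that the functions $f_q$ with small $\Delta(q)$ lie close to a linear space of dimension at most $D+1$. The union bound is then needed only for a remainder of small variance.

For $r,\delta>0$, consider the convex set
$$
A(r,\delta)=\{q\in B:\ d(q,m)\le r,\ \Delta(q)\le\delta\}.
$$

**Lemma 6.1** (Proof in Appendix A.2). *Let $\dim\mathcal Q\le D$ and $\mu(B)=1$. There are points $q_1,\dots,q_l\in A(r,\delta)$, with $l\le D+1$, and continuous functions $a_j:A(r,\delta)\to[-2,2]$ such that*
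$$
h_q:=f_q-\sum_{j=1}^la_j(q)f_{q_j}
$$
*satisfies $\mu h_q^2\le48(D+1)^2r\delta$ for all $q\in A(r,\delta)$.*

By (3), also $|h_q|\le c_Dr$ on $B$.

We further use a standard moment bound, recalled in Appendix A.3. Let $s$ be even, and let $\xi_i$ be at most $n$ centered, $s$-wise independent variables with $|\xi_i|\le b$ and $\mathbf E\xi_i^2\le v$. Then, with $C_s$ depending only on $s$,
$$
\mathbf E\Big(\sum_i\xi_i\Big)^s\le C_s\big((nv)^{s/2}+b^s\big). \tag{8}
$$

### 6.2. The risk bound

**Theorem 6.2 (Parametric rate).** *Let $\dim\mathcal Q\le D$ and $d(Y_1,m)\le\rho$ almost surely. If the sample is $(9D+6)$-wise independent, then $\mathbf E\,d(\hat m_n,m)^2\le c_D\,\rho^2/n$.*

*Proof.* Rescale to $\rho=1$. For integer powers of two $r$ and $\delta$, let
$$
\mathcal E_{r,\delta}=\{r/2<d(\hat m_n,m)\le r,\ \ \delta/2<\Delta(\hat m_n)\le\delta\}.
$$
On $B$ we have $d(q,m)^2\le\Delta(q)\le3\,d(q,m)$. So the event $\{d(\hat m_n,m)>n^{-1/2}\}$ is covered by the $O(\log^2n)$ events $\mathcal E_{r,\delta}$ with
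$$
n^{-1/2}\le r\le1,\qquad r^2/4<\delta<6r .
$$
Fix such a pair and apply Lemma 6.1 to $A=A(2r,2\delta)$. Put $\eta=1/(128n)$, so that $\delta>32\eta$.

By Proposition 3.1 and Lemma 3.2, there are a set $I$ of $D$ indices and an entry $q$ of $L_\eta((Y_i)_{i\in I})$ with $d(q,\hat m_n)\le\eta$. On $\mathcal E_{r,\delta}$, (2) and (3) give $q\in A$ and $Z(f_q)\ge\delta/2-8\eta\ge\delta/4$. Hence
$$
2\sum_{j=1}^l|Z(f_{q_j})|\ge\frac\delta8\qquad\text{or}\qquad Z(h_q)\ge\frac\delta8. \tag{9}
$$

The points $q_j$ are deterministic and $|f_{q_j}|\le6r$. By (8) with $s=4$, the first alternative has probability at most $c_D\,r^4/(n^2\delta^4)$.

For the second alternative, fix $I$ and a position in the list. Condition on values of $(Y_i)_{i\in I}$ for which the entry $q$ lies in $A$. The other observations are then $s$-wise independent with law $\mu$, where $s=8D+6$. The indices in $I$ contribute at most $c_Dr$ to $|nZ(h_q)|$. Lemma 6.1 and (8) therefore bound the conditional $s$-th moment of $nZ(h_q)$ by
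$$
c_D\big((nr\delta)^{s/2}+r^s\big).
$$
Since $r/(n\delta)\le4n^{-1/2}$, the conditional probability that $Z(h_q)\ge\delta/8$ is at most
$$
c_D\Big(\Big(\frac r{n\delta}\Big)^{s/2}+\Big(\frac r{n\delta}\Big)^{s}\Big)\le c_D\,n^{-2D-3/2}.
$$

There are at most $n^D$ sets $I$ and $c_Dn^D$ list positions. Thus (9) yields
$$
\mathbf P(\mathcal E_{r,\delta})\le c_D\Big(\frac{r^4}{n^2\delta^4}+n^{-3/2}\Big).
$$
Summing first over $\delta>r^2/4$ and then over $r\ge n^{-1/2}$, we obtain
$$
\mathbf E\,d(\hat m_n,m)^2\le\frac1n+\sum_{r,\delta}r^2\,\mathbf P(\mathcal E_{r,\delta})
\le\frac1n+c_D\sum_r\frac1{n^2r^2}+c_D\frac{\log^2n}{n^{3/2}}\le\frac{c_D}n .\qquad∎
$$

## Appendix A. Auxiliary proofs

### A.1. Proof of Lemma 4.1

We place a mass $t>0$ at $m$ and add the observations one at a time. For $0\le j\le k$, let $m_j$ minimize
$$
S_j(q)=t\,d(q,m)^2+\sum_{i\le j}d(Y_i,q)^2 .
$$
By (VI), the inequality $tx^2+y^2\ge\frac t{t+1}(x+y)^2$, and the triangle inequality,
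$$
S_{j+1}(q)\ge S_j(m_j)+t\,d(q,m_j)^2+d(q,Y_{j+1})^2\ge S_j(m_j)+\frac t{t+1}\,d(m_j,Y_{j+1})^2 .
$$
Since $Y_{j+1}$ is independent of $m_j$, we have $\mathbf E\,d(m_j,Y_{j+1})^2\ge\sigma^2$. Hence $\mathbf E\min S_k\ge k\sigma^2t/(t+1)$. For $t\ge0$, put
$$
G_t=\sup_q\Big(\sum_{i=1}^kf_q(Y_i)-t\,d(q,m)^2\Big).
$$
For $t>0$, this equals $\sum_id(Y_i,m)^2-\min S_k$, so $\mathbf EG_t\le k\sigma^2/(t+1)$.

Given $q$, let $(q_s)$ be the geodesic from $m$ to $q$. By (SC), $f_{q_s}\ge sf_q+s(1-s)\,d(q,m)^2$. The choice $s=k/(k+t)$ satisfies $ks(1-s)=ts^2$, and therefore $G_t\ge sG_0$. It follows that
$$
\mathbf EG_0\le\frac{k+t}{t+1}\,\sigma^2 .
$$
Let $t\to\infty$. ∎

### A.2. Proof of Lemma 6.1

Write $A=A(r,\delta)$ and $\kappa=(D+1)\sqrt{12r\delta}$. Norms and volumes are taken in $L^2(\mu)$.

**Near dependence.** We claim that, for any $x_1,\dots,x_{D+2}\in A$, one of the functions $f_{x_i}$ is within $\kappa$ of the span of the others.

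Let $C_j$ consist of those $z\in A$ for which $f_z\ge\sum_i\lambda_if_{x_i}$ on $B$ for some probability vector $\lambda$ with $\lambda_j=0$. This set is convex because $z\mapsto f_z(y)$ is concave, and it contains $x_i$ for $i\ne j$. By (H), there is a point $z\in\bigcap_jC_j$. Let $\lambda^{(j)}$ be corresponding probability vectors, and put
$$
g_j=f_z-\sum_i\lambda_i^{(j)}f_{x_i}.
$$
Then $0\le g_j\le6r$ on $B$, and $\mu g_j=\sum_i\lambda^{(j)}_i\Delta(x_i)-\Delta(z)\le\delta$. Thus $\|g_j\|^2\le6r\delta$.

Choose $j$ with $\lambda^{(1)}_j\ge1/(D+1)$. In the linear combination
$$
g_j-g_1=\sum_i\big(\lambda_i^{(1)}-\lambda_i^{(j)}\big)f_{x_i},
$$
the coefficient of $f_{x_j}$ is at least $1/(D+1)$. Since $g_1,g_j\ge0$, the squared norm of this combination is at most $12r\delta$. This proves the claim.

**Choice of a basis.** Let $l$ be the smaller of $D+1$ and the dimension of the span of $\{f_q:q\in A\}$. If $l=0$, there is nothing to prove. Otherwise, let $v\in(0,\infty)$ be the supremum of the volumes of parallelotopes spanned by $l$ of these functions. Choose $q_1,\dots,q_l$ whose functions span a volume $v_0\ge v/2$.

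Let $\sum_ja_j(q)f_{q_j}$ be the orthogonal projection of $f_q$ onto their span. The coefficients are continuous by (3). Replacing $f_{q_j}$ by $f_q$ gives volume at least $|a_j(q)|v_0$, so $|a_j(q)|\le2$.

If $l<D+1$, then $\|h_q\|=0$. If $l=D+1$, the functions $f_{q_1},\dots,f_{q_l},f_q$ span the volume $\|h_q\|v_0$. By the claim, this volume is at most $\kappa v$. Hence $\|h_q\|\le2\kappa$. ∎

### A.3. Proof of (8)

Expand the $s$-th power. By $s$-wise independence, a term has mean zero if some index occurs in it exactly once. The remaining terms have $j\le s/2$ distinct indices. For each $j$, they contribute at most $C_s(nv)^jb^{s-2j}$ in total. Finally, $(nv)^jb^{s-2j}\le(nv)^{s/2}+b^s$. ∎
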